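\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cov}{\textnormal{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{propA}{Proposition}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thepropA}{S.\arabic{propA}}
\renewcommand{\thelemmaA}{S.\arabic{lemmaA}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bfseries An Elementary Proof of the\\[0.2cm] Gaussian Approximation for Multiscale\\[0.3cm] Inference with Time Series Errors}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent In this paper, we give a short proof of the main theorem of Khismatullina and Vogt (2019), which justifies Gaussian critical values for their multiscale test in a trend model with time series errors. The original proof rests on the Koml\'os--Major--Tusn\'ady approximation for dependent data. We show that no result of this depth is needed. For $T$ observations with $q$ finite moments, Skorokhod's embedding, restarted on short segments of the sample, gives a coupling whose error is of order $T^{1/q} + T^{-1/(9q)} \sqrt{|I|}$ simultaneously on all time intervals $I$. This suffices to prove the theorem under its original conditions, including the whole range of bandwidths. Apart from textbook results, the proof is self-contained.
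\end{abstract}

\section{Introduction}\label{sec-intro}

A basic task in the analysis of a trending time series is to find the periods in which the trend rises or falls. Multiscale tests do this by examining many time windows of different lengths at once. Their critical values must account for all of these windows and for the serial dependence of the data. \cite{KV2019}, henceforth KV, constructed such a test for the model
\begin{equation}\label{model}
Y_{t,T} = m \Big( \frac{t}{T} \Big) + \varepsilon_t, \qquad 1 \le t \le T,
\end{equation}
with an unknown trend $m$ and stationary errors $\varepsilon_t$ that have $q > 4$ moments. Their main result, Theorem 3.1, says that the critical values may be computed as if the errors were independent and normal. The level of the test and its simultaneous confidence statements both follow from this theorem.

In this paper, we prove the theorem by elementary means. The difficulty lies in the short windows, which may contain barely more than $T^{2/q} \log T$ observations. To handle them, KV approximate all partial sums of the errors by a Brownian motion up to $o(T^{1/q})$. This is the Koml\'os--Major--Tusn\'ady (KMT) rate, and it is out of reach for the classical Skorokhod embedding, which stops at $T^{1/4}$. However, a sum over a window $I$ enters the test statistic divided by $\sqrt{|I|}$. High accuracy is thus required on short windows only. We exploit this by restarting the Skorokhod embedding on segments that are shorter than every window. The errors made on different segments are independent and centred. On a long window, they add up like the noise itself, but with a much smaller variance.

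The shortest earlier argument that we know of combines the KMT theorem of \cite{BLW2014} with the anti-concentration inequality of \cite{Nazarov2003}; see \cite{KV2022}, where a related test is analysed along these lines. Nearly all of the work is then done inside the KMT theorem. Its proof involves truncation and finite-memory approximation on triadic scales, conditioning on the innovations between blocks, Sakhanenko's extension of the KMT construction, removal of the conditioning and a linearization of the variance. \cite{LiWu2026} have recently obtained the KMT rate under much weaker dependence conditions, using a recursive Gaussian transport that builds on a coupling of G\"otze and Zaitsev. Our proof, in contrast, uses no KMT-type result, not even for independent variables. Its deepest input is the Skorokhod embedding of an i.i.d.\ sum.

Two other recent approaches avoid strong approximation but do not cover the theorem. \cite{KoehneMies2025} work with sub-Gaussian errors and a differently calibrated statistic. The Gaussian approximation of maxima in \cite{JPW2026} concerns stationary causal vectors and requires moments whose order grows with the sample size.

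The individual devices in our proof are known. Coupling a sum block by block goes back to \cite{CsorgoRevesz1975}. \cite{MiesSteland2023} use blockwise $L^2$ couplings under physical dependence, but measure the error uniformly over all partial sums, which gives rates that are too slow here. Closest in spirit are the split invariance principles of \cite{BHS2011}, who showed that a remainder of smaller variance can be tolerated in the study of short increments. Our maximal inequality is of the type of \cite{FukNagaev1971}. We carry it over to dependent data with layers of increasing memory, as in \cite{LXW2013}, and with the splitting into residue classes of \cite{Hoeffding1963}. The projection of a block sum on its own innovations, with an error that stays bounded, appears in \cite{Jirak2026}. Finally, our anti-concentration bound is a condensed form of Nazarov's argument; see also \cite{CCK2015,CCK2017}. Our contribution is to show that these simple tools yield the theorem with no loss in its conditions.

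Section \ref{sec-model} lists the assumptions on the errors. Section \ref{sec-test} states the theorem and outlines the argument. The complete proof is in the Supplement that follows the references.

\section{The model}\label{sec-model}

We adopt the setting of KV. The errors in \eqref{model} are centred and stationary, and $\|X\|_q = (\ex|X|^q)^{1/q}$. The following conditions are imposed:
\begin{enumerate}[label=(C\arabic*),leftmargin=1.05cm]
\item \label{C1} $\varepsilon_t = G(\ldots,\eta_{t-1},\eta_t,\eta_{t+1},\ldots)$ for a measurable function $G$ and i.i.d.\ variables $\eta_t$, $t \in \integers$.
\item \label{C2} $\|\varepsilon_t\|_q$ is finite for some $q > 4$.
\item \label{C3} Let $d_{t,q} = \|\varepsilon_t - \varepsilon_t'\|_q$ be the dependence measure of \cite{Wu2005}, where $\varepsilon_t'$ is computed like $\varepsilon_t$ with an independent copy in place of $\eta_0$. The tail sums $\Theta_{t,q} = \sum_{|s| \ge t} d_{s,q}$ are $O(t^{-\tau_q} (\log t)^{-A})$, where $\tau_q = \{q^2 - 4 + (q-2)\sqrt{q^2+20q+4}\}/(8q)$ and $A > \frac{2}{3}(1/q + 1 + \tau_q)$.
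\end{enumerate}
For $q > 4$, we have $q^2 - 4 > 3q$ and $(q-2)\sqrt{q^2+20q+4} > 10(q-2) > 5q$. Hence $\tau_q > 1$ and
\begin{equation}\label{summable}
\sum_{t \ge 0} \Theta_{t,q} < \infty.
\end{equation}
This is all that we use of \ref{C3}. The long-run variance is $\sigma^2 = \sum_{t \in \integers} \cov(\varepsilon_0,\varepsilon_t)$. As the statistics below are divided by $\sigma$, it is understood that $\sigma > 0$.

\section{The multiscale test}\label{sec-test}

\subsection{The multiscale statistic and its critical value}

For a location $u$ and a bandwidth $h$, write $v_t = (t/T - u)/h$ and $S_i = (Th)^{-1} \sum_{t=1}^T K(v_t) v_t^i$. The test is built on the local linear weights
\[ w_{t,T}(u,h) = \frac{\Lambda_t}{\{\sum_{r=1}^T \Lambda_r^2\}^{1/2}}, \qquad \Lambda_t = K(v_t)(S_0 v_t - S_1). \]
The pair $(u,h)$ runs through a set $\mathcal{G}_T \subseteq \{1/T,2/T,\ldots,1\} \times [h_{\min},h_{\max}]$. The kernel and this set satisfy the following conditions:
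\begin{enumerate}[label=(C\arabic*),leftmargin=1.05cm]
\setcounter{enumi}{3}
\item \label{C4} $K$ is a symmetric probability density with support $[-1,1]$ that is Lipschitz continuous on $\reals$.
\item \label{C5} $|\mathcal{G}_T| = O(T^\theta)$ for some fixed $\theta > 0$.
\item \label{C6} $T h_{\min} / (T^{2/q} \log T) \to \infty$ and $h_{\max} < 1/2$.
\end{enumerate}
Let $\widehat{\sigma}^2$ be an estimator of $\sigma^2$, let $Z_t$ be independent standard normal variables, and let $\lambda(h) = \sqrt{2\log\{1/(2h)\}}$ be the scale correction of \cite{DS2001}. Define
\begin{align*}
\widehat{\Phi}_T & = \max_{(u,h) \in \mathcal{G}_T} \Big\{ \Big| \frac{\widehat{\phi}_T(u,h)}{\widehat{\sigma}} \Big| - \lambda(h) \Big\}, & \widehat{\phi}_T(u,h) & = \sum_{t=1}^T w_{t,T}(u,h) \varepsilon_t, \\
\Phi_T & = \max_{(u,h) \in \mathcal{G}_T} \Big\{ \Big| \frac{\phi_T(u,h)}{\sigma} \Big| - \lambda(h) \Big\}, & \phi_T(u,h) & = \sum_{t=1}^T w_{t,T}(u,h) \sigma Z_t.
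\end{align*}
If $m$ is constant on all windows $[u-h,u+h]$, the test statistic of KV equals $\widehat{\Phi}_T$. Their critical value at level $\alpha \in (0,1)$ is the $(1-\alpha)$-quantile $q_T(\alpha)$ of $\Phi_T$.

\subsection{Theoretical properties of the test}

The following result is Theorem 3.1 of KV, together with the uniform statement obtained in their proof.

\begin{theorem}\label{theo}
Suppose that \ref{C1}--\ref{C6} hold and that $\widehat{\sigma}^2 = \sigma^2 + o_p(\rho_T)$, where $\rho_T = o(1/\log T)$. Then $\sup_{x \in \reals} | \pr(\widehat{\Phi}_T \le x) - \pr(\Phi_T \le x) | = o(1)$ and
\[ \pr\big( \widehat{\Phi}_T \le q_T(\alpha) \big) = (1-\alpha) + o(1). \]
\end{theorem}

The proof has two steps. In the first, we construct the variables $Z_t$ in such a way that
\begin{equation}\label{outline}
\Big| \sum_{t \in I} (\varepsilon_t - \sigma Z_t) \Big| = O_p\Big( T^{1/q} + T^{-1/(9q)} \sqrt{|I|} \Big)
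\end{equation}
uniformly over all intervals $I \subseteq \{1,\ldots,T\}$. We cut the sample into blocks of length $\ell$ and replace each block sum by its conditional expectation given the innovations in that block. The resulting variables are i.i.d., and we embed each group of $\ell$ of them in a Brownian motion of its own. Three errors arise: from the conditional expectations, from the embedding, and from the two ends of $I$. One maximal inequality controls all three.

In the second step, summation by parts turns \eqref{outline} into $\widehat{\Phi}_T - \Phi_T = o_p(1/\sqrt{\log T})$. An error of this size is harmless, because $\Phi_T$ falls into any given interval of length $o(1/\sqrt{\log T})$ with probability $o(1)$.

\begin{remark}
The proof works for any $q \ge 4$ with \eqref{summable} in place of \ref{C3}, whereas the exponent $\tau_q$ grows like $q/4$. We do not claim this extension as new, since it also follows by inserting the KMT theorem of \cite{LiWu2026} into the argument of KV.
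\end{remark}

\newpage
\begin{center}
{\LARGE\bfseries Supplement}
\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Proofs of the results from Section \ref{sec-test}}

Throughout, $T \ge 2$ and $\gamma = 1/(9q)$. Constants $C$ may change from line to line, but never depend on $T$, on $(u,h)$ or on the block length $\ell$. For a sequence $x = (x_t)$ and a finite set $I$, we write $x(I) = \sum_{t \in I} x_t$. For $s > 0$, we define the seminorm
\[ N_s(x) = \max_I \frac{|x(I)|}{T^{1/q} + s T^{\gamma} \sqrt{|I|}}. \]
Here and below, $\max_I$ runs over all intervals of integers $I \subseteq \{1,\ldots,T\}$. Finally, $\eta_Q = (\eta_r: r \in Q)$ for $Q \subseteq \integers$, and $v_+ = \max\{v,0\}$.

\subsection*{Auxiliary results using maximal inequalities}

We first bound $N_s$ for independent variables and then pass to dependent ones by the triangle inequality. In these two lemmas, $C$ depends on $q$ only.

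\begin{lemmaA}\label{lemma-indep}
Let $\zeta_1,\ldots,\zeta_T$ be independent and centred with $\ex \max_t |\zeta_t| \le c\,T^{1/q}$ and $\max_t \|\zeta_t\|_2 \le c\,s$. Then $\ex N_s(\zeta) \le Cc$.
\end{lemmaA}

\begin{proof}
By homogeneity, we may take $c = 1$. Put $a = 2T^{1/q}$ and $\zeta_t'' = \zeta_t 1(|\zeta_t| > a)$. The event $E_t = \{\max_{r \ne t} |\zeta_r| \le a\}$ is independent of $\zeta_t$ and has probability at least $1/2$ by Markov's inequality. At most one of the products $\zeta_t'' 1(E_t)$ is non-zero. Hence
\[ \sum_t \ex|\zeta_t''| \le 2\, \ex \sum_t |\zeta_t''| 1(E_t) \le 2\, \ex \max_t |\zeta_t| \le a, \]
which gives $\ex N_s(\zeta'' - \ex \zeta'') \le 4$.

The remaining parts $\zeta_t' = \zeta_t - \zeta_t'' + \ex\zeta_t''$ are independent, centred and bounded by $2a$, and their variances are at most $s^2$. Fix an interval $I$ and a sign, and let
\[ V_t = \pm \frac{\zeta_t'}{4(T^{1/q} + sT^\gamma \sqrt{|I|})}. \]
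Then $|V_t| \le 1$ and $\sum_{t \in I} \ex V_t^2 \le T^{-2\gamma}$. Set $\mu = 2\gamma \log T$. As $e^{\mu v} \le 1 + \mu v + e^{\mu} v^2$ for $|v| \le 1$, we get $\ex e^{\mu V(I)} \le \exp(e^\mu T^{-2\gamma}) = e$. There are at most $2T^2$ choices of interval and sign, so $\ex \exp\{\mu N_s(\zeta')/4\} \le 2eT^2$. By Jensen's inequality, $\ex N_s(\zeta') \le 4 \log(2eT^2)/\mu \le C$.
\end{proof}

\begin{lemmaA}\label{lemma-dep}
Let $\omega_t$, $t \in \integers$, be independent random elements, let $\xi_t$ be centred variables, and write $\xi_t^{[k]} = \ex[\xi_t \,|\, \omega_r: |r-t| < k]$, so that $\xi_t^{[0]} = 0$. Suppose that $\|\xi_t - \xi_t^{[k]}\|_q \le b_k$ for all $t$ and $k \ge 0$, where $b_k$ is non-increasing and $\beta = \sum_{k \ge 0} b_k < \infty$. Then
\[ \ex N_1(\xi) \le C\beta \qquad \text{and} \qquad \|\xi(I)\|_4 \le C \beta \sqrt{|I|} \ \text{ for every finite set } I. \]
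\end{lemmaA}

\begin{proof}
Consider first independent centred variables $\zeta_t$ with $\|\zeta_t\|_q \le c$. Then $\ex \max_{1 \le t \le T} |\zeta_t| \le (Tc^q)^{1/q}$, so Lemma \ref{lemma-indep} gives $\ex N_1(\zeta) \le Cc$. Expanding the fourth power gives $\ex \zeta(I)^4 \le 3c^4|I|^2$. By the triangle inequality, it thus suffices to write $\xi$ as a series of such sequences $\zeta$ whose constants $c$ add up to at most $16\beta$.

Let $k_0 = 0$ and $k_i = 2^{i-1}$ for $i \ge 1$. In $L^q$,
\[ \xi_t = \sum_{i \ge 1} \big( \xi_t^{[k_i]} - \xi_t^{[k_{i-1}]} \big). \]
The $i$-th term is centred, has $L^q$ norm at most $2b_{k_{i-1}}$ and depends only on the $\omega_r$ with $|r-t| < 2^{i-1}$. Keep it for $t$ in one residue class modulo $2^i$ and set it to zero for all other $t$. This produces $2^i$ sequences, each with independent entries. Since $b_k$ is non-increasing, the constants add up to
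\[ \sum_{i \ge 1} 2^{i+1} b_{k_{i-1}} = 4b_0 + 8 \sum_{j \ge 0} 2^j b_{2^j} \le 16 \beta. \qedhere \]
\end{proof}

Lemma \ref{lemma-dep} applies to the errors $\varepsilon_t$ with $b_k = \Theta_{k,q}$, because
\begin{equation}\label{projection}
\big\| \varepsilon_t - \ex[\varepsilon_t \,|\, \eta_Q] \big\|_q \le \Theta_{k,q} \qquad \text{whenever } Q \supseteq \{r: |r-t| < k\}.
\end{equation}
To see this, add the missing indices to $Q$ one at a time. Adding $r$ to a set $Q'$ changes the conditional expectation by $\ex[\varepsilon_t - \varepsilon_t^{(r)} \,|\, \eta_{Q' \cup \{r\}}]$, where $\varepsilon_t^{(r)}$ is computed with an independent copy of $\eta_r$. This change has $L^q$ norm at most $d_{t-r,q}$, and \eqref{projection} follows by martingale convergence.

For $k = \lfloor |t|/2 \rfloor$, the variables $\varepsilon_0^{[k]}$ and $\varepsilon_t^{[k]}$ are independent, so \eqref{projection} also gives $|\cov(\varepsilon_0,\varepsilon_t)| \le C\Theta_{k,q}$. The series defining $\sigma^2$ thus converges absolutely, and $\|\varepsilon_1 + \cdots + \varepsilon_n\|_2/\sqrt{n} \to \sigma$.

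\subsection*{Auxiliary results using the Skorokhod embedding}

We use the embedding in the following form \citep[Theorem 37.7]{Billingsley1995}. If $X_1,\ldots,X_\ell$ are i.i.d.\ and centred with $\ex X_1^4 < \infty$, there are a standard Brownian motion $W$ and a stopping time $\kappa$ such that $W(\kappa)$ is distributed as $X_1 + \cdots + X_\ell$. Moreover, $\kappa$ is a sum of $\ell$ i.i.d.\ variables with mean $\ex X_1^2$ and second moment at most $4\,\ex X_1^4$.

\begin{propA}\label{prop-coupling}
Assume \ref{C1}, \ref{C2} and \eqref{summable}. For each $T$, an extension of the probability space carries independent standard normal variables $Z_t$ such that
\[ M_T = \max_I \frac{|\varepsilon(I) - \sigma Z(I)|}{T^{1/q} + T^{-\gamma}\sqrt{|I|}} \qquad \text{satisfies} \qquad \ex M_T \le C. \]
\end{propA}

\begin{proof}
Let $\ell = \lceil T^{8\gamma} \rceil$, so that
\begin{equation}\label{choice}
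T^\gamma \ell \le 2T^{1/q} \qquad \text{and} \qquad T^\gamma \ell^{-1/4} \le T^{-\gamma}.
\end{equation}
Define the blocks $B_j = \{(j-1)\ell+1,\ldots,j\ell\}$ and the segments $L_k = \bigcup_{j \in B_k} B_j$. Each segment consists of $\ell$ consecutive blocks and has length $\ell^2$.

\medskip
\textit{Step 1: Independent blocks.} Put
\[ X_j = \ex[\varepsilon(B_j) \,|\, \eta_{B_j}] \qquad \text{and} \qquad R_j = \varepsilon(B_j) - X_j. \]
The $X_j$ are i.i.d.\ and centred, and $\|X_1\|_4 \le \|\varepsilon(B_1)\|_4 \le C\sqrt{\ell}$ by Lemma \ref{lemma-dep}.

We now apply the same lemma to $R_j$, with $\omega_j = \eta_{B_j}$. Let $k \ge 1$ and $Q = \bigcup_{|i-j| < k} B_i$. As $t$ runs through $B_j$, its distance to the complement of $Q$ takes values in $B_k$, each at most twice. Since $X_j$ is a function of $\eta_Q$, \eqref{projection} yields
\[ \big\| R_j - \ex[R_j \,|\, \eta_Q] \big\|_q \le \sum_{t \in B_j} \big\| \varepsilon_t - \ex[\varepsilon_t \,|\, \eta_Q] \big\|_q \le 2 \sum_{r \in B_k} \Theta_{r,q} =: b_k. \]
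We may take $b_0 = b_1$, because $\ex[R_j \,|\, \omega_j] = 0$. The $b_k$ are non-increasing, and their sum is at most $4\sum_r \Theta_{r,q}$ for every $\ell$. Hence $\ex N_1(R) \le C$ and, for all $n$,
\[ \Big| \|\varepsilon_1 + \cdots + \varepsilon_{n\ell}\|_2 - \sqrt{n}\, \|X_1\|_2 \Big| \le \|R_1 + \cdots + R_n\|_2 \le C\sqrt{n}. \]
Dividing by $\sqrt{n}$ and letting $n \to \infty$, we get $|\sigma\sqrt{\ell} - \|X_1\|_2| \le C$ and therefore $|\ex X_1^2 - \sigma^2 \ell| \le C\sqrt{\ell}$.

\medskip
\textit{Step 2: The coupling.} Embed $X_1 + \cdots + X_\ell$ as described above. By the It\^o isometry and Step 1,
\begin{equation}\label{embedding}
\ex \big\{ W(\kappa) - W(\sigma^2\ell^2) \big\}^2 = \ex|\kappa - \sigma^2\ell^2| \le \sqrt{4\ell\, \ex X_1^4} + \ell\, |\ex X_1^2 - \sigma^2\ell| \le C\ell^{3/2}.
\end{equation}
The $\ell^2$ increments $\{W(\sigma^2 t) - W(\sigma^2(t-1))\}/\sigma$, $1 \le t \le \ell^2$, form a standard normal vector. Let $\pi(x,\cdot)$ be its conditional law given $W(\kappa) = x$. Given all variables on the original space, draw the vectors $(Z_t: t \in L_k)$ from $\pi(X(B_k),\cdot)$, independently for $k = 1,2,\ldots$

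The sums $X(B_k)$ are independent copies of $W(\kappa)$. The pairs formed by $X(B_k)$ and $(Z_t: t \in L_k)$ are therefore independent copies of the corresponding Brownian pair. It follows that the $Z_t$ are independent and standard normal, and that the variables
\[ D_k = X(B_k) - \sigma Z(L_k), \qquad 1 \le k \le T/\ell^2, \]
are independent and centred. By \eqref{embedding}, $\|D_k\|_2 \le Cs$ with $s = \ell^{3/4}$. We set $D_k = 0$ for $k > T/\ell^2$.

\medskip
\textit{Step 3: The error on an interval.} Write $\Delta_t = \varepsilon_t - \sigma Z_t$. Lemma \ref{lemma-dep}, applied separately to $\varepsilon$ and $Z$, gives $\ex N_1(\Delta) \le C$. By construction,
\begin{equation}\label{segment}
\Delta(L_k) = R(B_k) + D_k \qquad \text{for } 1 \le k \le T/\ell^2.
\end{equation}
Together with \eqref{choice}, this shows that $\max_k |D_k| \le 3T^{1/q}\{N_1(\Delta) + N_1(R)\}$. Thus Lemma \ref{lemma-indep} applies to $D$, and $\ex N_s(D) \le C$.

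Any interval $I \subseteq \{1,\ldots,T\}$ consists of at most $|I|/\ell^2$ consecutive segments and at most two intervals shorter than $\ell^2$. These segments contain at most $|I|/\ell$ blocks. Summing \eqref{segment} over them, we obtain
\begin{align*}
|\Delta(I)| \le 2\big(T^{1/q} + T^\gamma \ell\big) N_1(\Delta) & + \big(T^{1/q} + T^\gamma \ell^{-1/2} \sqrt{|I|}\big) N_1(R) \\
 & + \big(T^{1/q} + T^\gamma \ell^{-1/4} \sqrt{|I|}\big) N_s(D).
\end{align*}
By \eqref{choice}, $M_T \le 6N_1(\Delta) + N_1(R) + N_s(D)$, and all three terms have bounded expectation.
\end{proof}

\subsection*{An auxiliary anti-concentration bound}

\begin{lemmaA}\label{lemma-anticon}
Let $V_1,\ldots,V_p$ be jointly Gaussian with mean $0$ and variance $1$, let $\lambda_1,\ldots,\lambda_p \le \overline{\lambda}$, and put $V^* = \max_j (V_j - \lambda_j)$. For all $x \le y$,
\[ \pr(x \le V^* \le y) \le (y-x) \big\{ 1 + (y + \overline{\lambda})_+ \big\}. \]
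\end{lemmaA}

\begin{proof}
Let $E_j$ be the event that $j$ is the smallest index at which the maximum is attained. Fix $j$ and condition on the vector $U$ of residuals $U_k = V_k - \cov(V_k,V_j) V_j$, which is independent of $V_j$. As $\cov(V_k,V_j) \le 1$, every difference $V_j - V_k$ is then a non-decreasing function of $V_j$. Hence $E_j = \{V_j \in H\}$ for a set $H = H(U)$ such that $v \in H$ implies $[v,\infty) \subseteq H$. For $v \in H$, the standard Mills ratio bound for the normal density $f_0$ gives
\[ f_0(v) \le (1 + v_+)\, \pr(V_j \ge v) \le (1 + v_+)\, \pr(E_j \,|\, U). \]
Integrating over $H \cap [x + \lambda_j, y + \lambda_j]$ and taking expectations, we get
\[ \pr\big(E_j \cap \{x \le V^* \le y\}\big) \le (y-x)\{1 + (y+\overline{\lambda})_+\}\, \pr(E_j). \]
The events $E_j$ form a partition, so the claim follows by summing over $j$.
\end{proof}

\subsection*{Proof of Theorem \ref{theo}}

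Let $T$ be large and compute $\Phi_T$ from the variables $Z_t$ of Proposition \ref{prop-coupling}.

We first bound the weights. Fix $(u,h) \in \mathcal{G}_T$ and put $n = Th$, which tends to infinity uniformly by \ref{C6}. Since $Tu \in \{1,\ldots,T\}$ and $h < 1/2$, the points $v_1,\ldots,v_T$ include all multiples of $1/n$ in at least one of $[0,1]$ and $[-1,0]$. In particular, $S_0 > 0$. Thus $\Lambda_t = S_0 f(v_t)$, where $f(v) = K(v)(v-c)$ and $c = S_1/S_0 \in [-1,1]$. The function $f$ is bounded and Lipschitz, uniformly in $c$. By the symmetry of $K$ and a Riemann sum approximation,
\[ \frac{1}{n} \sum_{t=1}^T f(v_t)^2 \ge \min_{|c| \le 1} \int_0^1 K(v)^2 (v-c)^2 \, dv - \frac{C}{n}, \]
and the minimum is positive. Consequently, the weights are bounded by $Cn^{-1/2}$, consecutive weights differ by at most $Cn^{-3/2}$, and all weights vanish outside an interval of at most $3n$ points. Summation by parts over this interval yields
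\[ \big| \widehat{\phi}_T(u,h) - \phi_T(u,h) \big| \le \frac{C}{\sqrt{n}} \max_{|I| \le 3n} |\varepsilon(I) - \sigma Z(I)| \le C M_T \Big( \frac{T^{1/q}}{\sqrt{Th_{\min}}} + T^{-\gamma} \Big). \]
The right-hand side does not depend on $(u,h)$. It is $o_p(1/\sqrt{\log T})$ by Proposition \ref{prop-coupling} and \ref{C6}.

Each $\phi_T(u,h)/\sigma$ is standard normal. By \ref{C5} and a union bound, there is a constant $C_0$ with
\begin{equation}\label{gauss-max}
\pr\Big( \max_{\mathcal{G}_T} |\phi_T|/\sigma > C_0 \sqrt{\log T} \Big) = o(1).
\end{equation}
As $1/\widehat{\sigma} - 1/\sigma = o_p(1/\log T)$, it follows that
\[ |\widehat{\Phi}_T - \Phi_T| \le \frac{1}{\widehat{\sigma}} \max_{\mathcal{G}_T} |\widehat{\phi}_T - \phi_T| + \Big| \frac{1}{\widehat{\sigma}} - \frac{1}{\sigma} \Big| \max_{\mathcal{G}_T} |\phi_T| = o_p\Big( \frac{1}{\sqrt{\log T}} \Big). \]
We can therefore choose numbers $\delta_T = o(1/\sqrt{\log T})$ with $\pr(|\widehat{\Phi}_T - \Phi_T| > \delta_T) = o(1)$.

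Lemma \ref{lemma-anticon} applies to $V^* = \Phi_T$, with the variables $\pm\phi_T(u,h)/\sigma$ and $\overline{\lambda} = \sqrt{2\log T}$. Using \eqref{gauss-max} and $\lambda(h) \ge 0$, we obtain, uniformly in $x \in \reals$,
\begin{align*}
\big| \pr(\widehat{\Phi}_T \le x) - \pr(\Phi_T \le x) \big|
 & \le \pr\big( |\Phi_T - x| \le \delta_T, \ \Phi_T \le C_0\sqrt{\log T} \big) + o(1) \\
 & \le C \delta_T \sqrt{\log T} + o(1) = o(1).
\end{align*}
This is the first claim. Lemma \ref{lemma-anticon} with $x = y$ shows that $\Phi_T$ has no atoms. Hence $\pr(\Phi_T \le q_T(\alpha)) = 1-\alpha$, and the second claim follows by taking $x = q_T(\alpha)$. \qed

\end{document}
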